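# The Algebraic Spin and Statistics Theorem from Three Null Rotations

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the theorem of Guido and Longo that modular covariance implies the spin-statistics relation and the PCT symmetry in four space-time dimensions. The proof rests on an elementary identity for the boosts of two wedges with a common light ray. Three applications of it lead from a wedge to its complement and produce the rotation by $2\pi$. The argument also applies directly to superselection sectors localized in space-like cones, with no reconstruction of a field algebra.

## Introduction

Our subject is the connection between spin and statistics in Quantum Field Theory, together with its companion, the PCT theorem.

The classical proofs concern Wightman fields [23] or sectors of massive particles [8, 5]. Guido and Longo [12] showed that three properties of an irreducible net $\mathcal O\to\mathcal A(\mathcal O)$ of von Neumann algebras on Minkowski space are enough.

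*Locality.* Algebras of space-like separated regions commute.

*Reeh-Schlieder property.* The algebra of every space-like cone has the vacuum $\Omega$ as a cyclic vector.

*Modular covariance.* For every wedge $W$, the modular group of $(\mathcal A(W),\Omega)$ acts on the net as the boosts $\Lambda_W$ preserving $W$:
$$\Delta_W^{it}\mathcal A(\mathcal O)\Delta_W^{-it}=\mathcal A(\Lambda_W(t)\mathcal O).$$

Their theorem states that every irreducible covariant sector $\rho$ with finite statistics satisfies
$$U_\rho(2\pi)=\operatorname{sign}(\lambda_\rho),$$
where $\lambda_\rho$ is the statistics parameter. They also obtain a version for field algebras and a PCT operator. We prove all three results under the same hypotheses.

The proof in [12] starts from an operator identity in representations of $SL(2,\mathbb R)$, derived from Mackey's theory of induced representations and the Bisognano-Wichmann theorem [2] for a free field. This identity and Borchers' theorem [3] settle the case of field algebras. Sectors are then reached through the Doplicher-Roberts reconstruction [9] and the Galois correspondence of [1].

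Among later treatments, Davidson [7] relies on the same operator identity, while Kuckert [15] assumes that the modular conjugation acts geometrically. Morinelli, Neeb and Ólafsson [20, 21] extend the field algebra results to general Lie groups. The proofs without field algebras in [13, 14, 18] take the geometric action of the modular conjugations as their starting point.

Our method is to compare wedges that share a light ray, instead of orthogonal wedges. Such a pair has the form $W,nW$ with $n$ a null rotation, and its boosts generate only an $ax+b$ group. One continuation across a strip gives
$$\Delta_{nW}^{1/2}\,\xi=U(n^2)\,\Delta_W^{1/2}\,\xi$$
on the common domain. Three null rotations carry $W$ to $W'$, and the product of their squares is $-1\in SL(2,\mathbb C)$. For field algebras this is already the theorem. In a sector, the same three steps show that $\lambda_\rho U_\rho(2\pi)$ has the form $K^*K$. We use neither induced representations nor [1, 2, 3, 9], and the spin-statistics relation is proved without PCT or positivity of the energy.

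Several ingredients have precedents. For translations with positive generator the identity above appears in [7, Lemma 6] and [10, Remark 1.4]; our observation is that positivity is unnecessary, so that null rotations are covered. Pairs and triples of wedges with common light rays underlie Wiesbrock's modular intersections [26], where the relation for the modular conjugations is part of the definition. The comparison of Tomita operators on overlapping wedges and the proof of twisted duality come from [12]. Lemma 3.2 is a weak form of Longo's identification of the boost cocycle with a Connes cocycle [17]. Reading the sign of $\lambda_\rho$ from a positive two-point function goes back to [8, 5].

Section 1 contains the identity, Section 2 treats field algebras, and Section 3 treats sectors.

## 1. An Identity for Wedges with a Common Light Ray

Identify a point $x$ of Minkowski space with the matrix
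$$X=\begin{pmatrix}x_0+x_1&x_2-ix_3\\x_2+ix_3&x_0-x_1\end{pmatrix}.$$
The covering of the Poincaré group is $G=\mathbb R^4\rtimes SL(2,\mathbb C)$, where a matrix $g$ acts by $X\mapsto gXg^*$. The rotation by $2\pi$ is $-1$. Put
$$W_0=\{x_1>|x_0|\}=\{X_{11}>0>X_{22}\},\qquad \Lambda_{W_0}(t)=\operatorname{diag}(e^{-\pi t},e^{\pi t}).$$
The wedges are the regions $gW_0$, with boosts $\Lambda_{gW_0}(t)=g\Lambda_{W_0}(t)g^{-1}$. The complementary wedge $W'$ has $\Lambda_{W'}(t)=\Lambda_W(-t)$.

By a *shear* of $W_0$ we mean an upper or lower triangular unipotent matrix (a null rotation), or a translation along one of the lines $\mathbb R(1,\pm1,0,0)$. The shears of $gW_0$ are their conjugates by $g$. Each shear of $W$ is the element $n(1)$ of a one-parameter group satisfying, for one choice of sign,
$$\Lambda_W(t)\,n(s)\,\Lambda_W(-t)=n(e^{\pm2\pi t}s).\tag{1.1}$$

Given a continuous unitary representation $U$ of $G$, define positive operators $D_W$ by $D_W^{it}=U(\Lambda_W(t))$. Then $D_{gW}=U(g)D_WU(g)^*$ and $D_{W'}=D_W^{-1}$.

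**1.1. Theorem.** *Let $n$ be a shear of $W$. If $\xi$ is in the domains of $D_W^{1/2}$ and $D_{nW}^{1/2}$, then*
$$D_{nW}^{1/2}\,\xi=U(n^2)\,D_W^{1/2}\,\xi .$$

**Proof.** Write $U(n(s))=e^{isP}$ and $f(z)=1-e^{\pm2\pi z}$. By (1.1),
$$D_{nW}^{iz}\,\xi=e^{if(z)P}D_W^{iz}\,\xi,\qquad z\in\mathbb R.\tag{1.2}$$
Both boost groups multiply $P$ by positive numbers. The spectral subspaces $P\ge0$ and $P<0$ therefore reduce all the operators involved, and we treat them separately.

On the strip $-\frac12\le\operatorname{Im}z\le0$, the vectors $D_W^{iz}\xi$ and $D_{nW}^{iz}\xi$ are continuous, and holomorphic in the interior. Moreover $\operatorname{Im}f$ does not change sign there. So on one of the two subspaces $e^{if(z)P}$ is a strongly continuous family of contractions, holomorphic in the interior, and (1.2) extends to the strip. On the other subspace the same is true of $e^{-if(z)P}$, and we move the exponential to the left side of (1.2) before extending. In both cases we conclude by putting $z=-i/2$, where $f(z)=2$. $\square$

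**1.2. Lemma.** *(a) If $n$ is a shear of $W$, then $W\cap nW$ contains a space-like cone.*

*(b) There are wedges $W_k=n_kW_{k-1}$, $k=1,2,3$, with $n_k\in SL(2,\mathbb R)$ a shear of $W_{k-1}$, such that*
$$W_3=W_0',\qquad n_3^2\,n_2^2\,n_1^2=-1.$$

**Proof.** (a) Take $W=W_0$. If $n$ is a translation, one of the two wedges contains the other. If $n$ is upper, resp. lower triangular, the intersection contains $\operatorname{diag}(p,-1)$, resp. $\operatorname{diag}(1,-p)$, for large $p$. Being open and dilation invariant, it contains a space-like cone.

(b) Let
$$a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad\text{so that}\qquad aba=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Take $n_1=a$, $n_2=aba^{-1}$ and $n_3=(ab)a(ab)^{-1}$. Then $W_1=aW_0$, $W_2=abW_0$, $W_3=abaW_0=W_0'$, and $n_3^2n_2^2n_1^2=(aba)^2=-1$. $\square$

We keep the notation $W_k,n_k$ throughout.

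## 2. PCT and the Spin-Statistics Relation for Field Algebras

Let $\mathcal O\to\mathcal F(\mathcal O)$ be an inclusion preserving map from open regions to von Neumann algebras on $\mathcal H$, with the following properties.

1. The unit vector $\Omega$ is cyclic for the algebra of each space-like cone.
2. A self-adjoint unitary $\Gamma$ fixes $\Omega$ and normalizes each $\mathcal F(\mathcal O)$. For the resulting grading, space-like separated homogeneous operators anticommute if both are odd, and commute otherwise.
3. $\Delta_W^{it}\mathcal F(\mathcal O)\Delta_W^{-it}=\mathcal F(\Lambda_W(t)\mathcal O)$ for all $W$, $\mathcal O$ and $t$.

Here $\Delta_W$ and $J_W$ are the modular operator and conjugation of $(\mathcal F(W),\Omega)$. To see that they exist, put $Z=(1+i\Gamma)/(1+i)$. Conjugation by $Z$ fixes even operators and sends an odd $F$ to $i\Gamma F$. Hence $Z\mathcal F(W)Z^*\subset\mathcal F(W')'$, and $\Omega$ is separating for $\mathcal F(W)$.

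We recall Takesaki's theorem [24, IX.4.2]. Given a faithful normal state $\psi$ on $M$, a von Neumann subalgebra $N$ is the range of a $\psi$-preserving normal conditional expectation if and only if it is invariant under the modular group $\sigma^\psi$. In that case $\sigma^\psi$ restricts to the modular group of $\psi|_N$, and $N=M$ if the vector representing $\psi$ is cyclic for $N$.

**2.1. Proposition** (Twisted duality). *We have $Z\mathcal F(W)Z^*=\mathcal F(W')'$, $\ \Delta_{W'}=\Delta_W^{-1}$ and $J_{W'}=\Gamma J_W$.*

**Proof.** By property 2, $\Gamma$ commutes with all $\Delta_W^{it}$ and $J_W$. By property 3, the subalgebra $Z\mathcal F(W)Z^*$ of $\mathcal F(W')'$ is then invariant under the modular group. It has $\Omega$ as a cyclic vector, so the two algebras coincide. Comparing their modular objects gives $\Delta_{W'}^{-1}=\Delta_W$ and $J_{W'}=ZJ_WZ^*=Z^2J_W=\Gamma J_W$. $\square$

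**2.2. Proposition.** *There is a unique continuous unitary representation $U$ of $G$ with $U(\Lambda_W(t))=\Delta_W^{it}$ for all $W$. It fixes $\Omega$, commutes with $\Gamma$, and satisfies $U(g)\mathcal F(\mathcal O)U(g)^*=\mathcal F(g\mathcal O)$.*

This is the theorem of Brunetti, Guido and Longo [4], adapted to graded nets in [12]. It supplies the representation to which the theorems below refer. For completeness we prove it at the end of this section.

**2.3. Proposition.** *If $n$ is a shear of $W$, then $J_{nW}=U(n^2)J_W$.*

**Proof.** For $A\in\mathcal F(W\cap nW)$, Theorem 1.1 gives
$$J_{nW}A^*\Omega=\Delta_{nW}^{1/2}A\Omega=U(n^2)\Delta_W^{1/2}A\Omega=U(n^2)J_WA^*\Omega .$$
The vectors $A^*\Omega$ are dense by Lemma 1.2(a). $\square$

Let $\tau=\operatorname{diag}(1,-1)$. The reflection in the edge of $W_0$ is $jX=-\tau X\tau$, and it induces the automorphism $\alpha(x,g)=(jx,\tau g\tau)$ of $G$.

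**2.4. Theorem** (PCT). *The antiunitary involution $I=ZJ_{W_0}$ satisfies*
$$IU(g)I=U(\alpha(g)),\qquad I\mathcal F(W)I=\mathcal F(jW).$$
*The antiunitary $\Theta=IU(i\tau)$ acts on the dual net $\mathcal F^d(\mathcal O)=\bigcap_{W\supset\mathcal O}\mathcal F(W)$ by $\Theta\mathcal F^d(\mathcal O)\Theta^{-1}=\mathcal F^d(-\mathcal O)$.*

**Proof.** Let $n$ be a shear of $W_0$. Since $J_{nW_0}=U(n)J_{W_0}U(n)^*$, Proposition 2.3 says that
$$J_{W_0}U(n)J_{W_0}=U(n^{-1})=U(\alpha(n)).$$
These shears generate $G$, and $Z$ commutes with $U$, which gives the first formula. By Proposition 2.1, $I\mathcal F(W_0)I=\mathcal F(W_0')$. Therefore $I\mathcal F(gW_0)I=\mathcal F(\alpha(g)W_0')=\mathcal F(jgW_0)$. Finally, $j$ composed with the rotation $i\tau$ is the map $x\mapsto-x$. $\square$

**2.5. Theorem** (Spin and Statistics). $\Gamma=U(2\pi)$.

**Proof.** By Propositions 2.1 and 2.3 and Lemma 1.2(b),
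$$\Gamma J_{W_0}=J_{W_3}=U(n_3^2n_2^2n_1^2)\,J_{W_0}=U(-1)\,J_{W_0}.\qquad\square$$

**2.6. Remark.** Two complements, which [12] draws from earlier work, carry over unchanged: $U$ has positive energy [25, 4], and for a net of observables $\Theta$ takes each sector to its conjugate [11]. We use neither.

**Proof of Proposition 2.2.** We replace the cohomology theory used in [4] by a computation in the manner of Steinberg [22] and Moore [19].

Let $E\subset G\times\mathcal U(\mathcal H)$ be the group generated by the pairs $\hat\Lambda_W(t)=(\Lambda_W(t),\Delta_W^{it})$. If $e=(g,v)\in E$, then $v$ fixes $\Omega$ and implements $g$ on the net, so $e\hat\Lambda_W(t)e^{-1}=\hat\Lambda_{gW}(t)$. Thus the projection $E\to G$ has central kernel, and $G$ acts on $E$ by conjugation. Boost generators span the Lie algebra, so a product of ten boost groups gives coordinates near $1\in G$. Hence the projection is onto and has a continuous section near $1$.

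It suffices to find a section $\gamma:G\to E$ that is a homomorphism of abstract groups. Indeed, $\gamma(\Lambda_W(t))\hat\Lambda_W(-t)$ is then central, hence multiplicative in $t$ and independent of $W$. Replacing $W$ by $W'$ inverts it, so it is trivial. The second component of $\gamma$ is then the required $U$, and the coordinates above show that it is continuous, unique, and commutes with $\Gamma$.

*Shears.* Let $N\cong\mathbb C\times\mathbb R$ be the abelian group generated by the upper unipotent matrices and the translations along $(1,1,0,0)$. Choose $\beta=\hat\Lambda_{W_0}(t_0)$ acting on $N$ by $n\mapsto n^2$. The commutator $c(n,m)$ of lifts of $n,m\in N$ is central and bimultiplicative. Conjugating by $\beta$ gives $c(n,m)=c(n,m)^4$, that is $c(n^3,m)=1$, so $c=1$.

It follows that $\hat n=\beta e\beta^{-1}e^{-1}$, with $e$ any lift of $n$, is a multiplicative lift of $N$. It is equivariant under $N$, and under diagonal matrices because these fix $\beta$. The stabilizer of our light ray in $SL(2,\mathbb C)$ is the upper triangular group. So conjugation extends $n\mapsto\hat n$ unambiguously to an $SL(2,\mathbb C)$-equivariant lift of all unipotent matrices and all light-like translations.

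*Translations.* Write a future time-like vector as $x=p+q$, with $p,q$ future light-like, and put $\gamma(x)=\hat p\hat q$. The stabilizer of $x$, a copy of $SU(2)$, permutes these ordered decompositions transitively. It acts on any lift of $x$ through a homomorphism into the centre, which is trivial since $SU(2)$ is perfect. Thus $\gamma(x)$ is well defined and equivariant, and $\hat p\hat q=\hat q\hat p$. Any two future time-like vectors decompose along a common pair of light rays. So $\gamma$ is additive on the forward cone and extends to an equivariant homomorphism on $\mathbb R^4$.

*Lorentz transformations.* Let $x(z)$ and $y(z)$ be our lifts of the upper and lower unipotent matrices with off-diagonal entry $z$. For $t\in\mathbb C^*$ put $w(t)=x(t)y(-1/t)x(t)$ and $h(t)=w(t)w(1)^{-1}$, a lift of $\operatorname{diag}(t,1/t)$. By [22, §6], a presentation of $SL(2,\mathbb C)$ is given by
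$$x(z+z')=x(z)x(z'),\qquad w(t)x(z)w(t)^{-1}=y(-z/t^2),\qquad h(tt')=h(t)h(t'),$$
together with the same relations with $x$ and $y$ interchanged. By symmetry it is enough to check the three displayed, and the first two hold by construction.

For the third, note that lifts of diagonal matrices commute. They commute with $\hat\Lambda_{W_0}$, so their commutator is a continuous bimultiplicative map on the circle group. This map is trivial on roots of unity, because the circle is divisible, and hence is trivial. Equivariance now gives
$$h(t)=h(s)h(t)h(s)^{-1}=w(s^2t)w(s^2)^{-1}=h(s^2t)h(s^2)^{-1},$$
and every $t'$ is a square. This defines $\gamma$ on $SL(2,\mathbb C)$, and so on $G$. $\square$

## 3. The Spin-Statistics Relation for Sectors with Finite Statistics

Let $\mathcal A$ be an irreducible net on $\mathcal H$ with the three properties listed in the Introduction. As in [12], the algebra of an unbounded region is generated by those of the double cones it contains. Section 2 with $\Gamma=1$ gives wedge duality, $\mathcal A(W')=\mathcal A(W)'$, and a representation $U_0$ with $U_0(2\pi)=1$. Scalar products are linear in the second variable, and $\omega=(\Omega,\cdot\,\Omega)$.

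Let $\rho$ be an irreducible representation of the quasi-local algebra on $\mathcal H$. We assume that it is *localized* in a space-like cone, meaning that it is the identity on observables space-like to that cone, and that it is equivalent to a representation localized in any other such cone. We also assume that it is *covariant*: for a continuous unitary representation $U_\rho$ of $G$,
$$U_\rho(g)\rho(x)U_\rho(g)^*=\rho(U_0(g)xU_0(g)^*).$$
By irreducibility, $U_\rho(2\pi)=\pm1$.

We recall the standard facts on statistics that we need [8, 6, 16]. Let $W,\tilde W$ be wedges, possibly equal, which contain the cone of $\rho$ and are both space-like to some other cone. Transporting $\rho$ to that cone shows that it extends normally to $\mathcal B=\mathcal A(W)\vee\mathcal A(\tilde W)$. By duality it maps each of the two wedge algebras into itself. Also by duality, a unitary $u$ belongs to $\mathcal A(W)$ whenever $\rho_u=u^*\rho(\cdot)u$ is localized in a cone in $W$.

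If $\rho$ has finite statistics, it has a standard left inverse $\phi=R^*\bar\rho(\cdot)R$. Here $\bar\rho$ is a conjugate localized in the same cone, and the isometry $R$ intertwines the identity with $\bar\rho\rho$. The map $\phi$ is normal, unital and completely positive on $\mathcal B$, preserves each of the two wedge algebras, and satisfies
$$\phi(\rho(x)y\rho(z))=x\phi(y)z\quad(x,y,z\in\mathcal B),\qquad \|\phi(x)\|\ge\lambda_\rho^2\|x\|\quad(0\le x\in\mathcal A(W)).\tag{3.1}$$
The real number $\lambda_\rho\ne0$ depends only on the sector. It is defined by $\phi(\varepsilon)=\lambda_\rho1$, where the statistics operator is $\varepsilon=\rho(v)uv^*\rho(u^*)$ for any unitaries $u,v$ such that $\rho_u$ and $\rho_v$ are localized in mutually space-like cones in $W$ and $\tilde W$. Equivalently,
$$\phi(uv^*)=\lambda_\rho\,v^*u .\tag{3.2}$$

**3.1. Theorem** (Spin and Statistics). *If $\rho$ is irreducible, localized and covariant, and has finite statistics, then*
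$$U_\rho(2\pi)=\operatorname{sign}(\lambda_\rho).$$

From now on $D_W^{it}=U_\rho(\Lambda_W(t))$. We shall repeat the proof of Theorem 2.5 with a bounded operator in place of the modular conjugation. The next lemma provides it.

**3.2. Lemma.** *Let $\rho$ be localized in a cone in $W$. Then $\mathcal A(W)\Omega$ lies in the domain of $D_W^{1/2}$, and for some constant $c$*
$$\omega(\phi(xx^*))\le c\,\|D_W^{1/2}x\Omega\|^2,\qquad x\in\mathcal A(W).$$

**Proof.** Write $M=\mathcal A(W)$, $D=D_W$ and $\Delta=\Delta_W$. We first recall why $M$ is a factor. If $z$ is central, $z\Omega$ is fixed by $\Delta^{it}$. For a translation $a$ along either light ray of $W$, (1.1) then gives
$$\|U_0(a)z\Omega-z\Omega\|=\|U_0(ra)z\Omega-z\Omega\|\qquad\text{for all }r>0.$$
Letting $r\to0$, we see that $z\Omega$ is fixed by all translations $a$ in the plane of the two rays. When $W+a\supset W$, the separating property gives $z=U_0(a)zU_0(a)^*$, so $z$ commutes with $\mathcal A(W+a)$. These wedges exhaust space-time, so $z$ is a scalar.

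By (3.1), $\phi$ maps $Q=\rho(M)'\cap M$ into the centre of $M$. So $\phi|_Q$ is a state, and it is at least $\lambda_\rho^2$ on every non-zero projection. Hence $Q$ is finite-dimensional.

The state $\psi=\omega\circ\phi$ on $M$ is normal and, by (3.1), faithful. Let $\nabla$ be the relative modular operator of $\psi$ and $\omega$. By [24, VIII.3], $\nabla^{it}$ implements $\sigma_t^\psi$, the unitaries $\nabla^{it}\Delta^{-it}$ lie in $M$, and for $x\in M$ the vector $x\Omega$ is in the domain of $\nabla^{1/2}$, with
$$\|\nabla^{1/2}x\Omega\|^2=\psi(xx^*).$$
Since $\rho\phi$ is a $\psi$-preserving expectation onto $\rho(M)$ and $\psi\rho=\omega$, Takesaki's theorem gives $\sigma^\psi_t\rho=\rho\,\sigma^\omega_t$. By covariance, $\nabla^{it}$ and $D^{it}$ therefore induce the same automorphisms of $\rho(M)$. Moreover $D^{it}\Delta^{-it}$ commutes with $\mathcal A(W')$, so it lies in $M$. It follows that $D^{it}$ normalizes $Q$ and that $\nabla^{it}D^{-it}\in Q$.

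As $Q$ is finite-dimensional, $\operatorname{Ad}D^{it}$ agrees on $Q$ with $\operatorname{Ad}e^{itk}$ for some $k=k^*\in Q$. Thus $D^{it}=e^{itk}Y^{it}$, where the group $Y^{it}$ commutes with $Q$. Then $\nabla^{it}Y^{-it}$ is a one-parameter group $e^{ith}$ in $Q$. Consequently $\nabla^{1/2}=e^{h/2}e^{-k/2}D^{1/2}$, with equal domains, which proves the lemma. $\square$

Take the wedges of Lemma 1.2(b), and write $D_k=D_{W_k}$ and $V_k=U_\rho(n_k^2)$. For $k=1,2,3$, let $\mathcal U_k$ be the set of unitaries $u$ such that $\rho_u$ is localized in a cone which stays inside $W_{k-1}\cap W_k$ under all sufficiently small Lorentz transformations. Such cones exist, because this intersection is non-empty, open and dilation invariant.

**3.3. Lemma.** *For $u\in\mathcal U_k$, both sides of the equality*
$$D_k^{1/2}u\Omega=V_kD_{k-1}^{1/2}u\Omega$$
*are defined, and it holds. These vectors span a dense subspace of $\mathcal H$.*

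**Proof.** The representation $\rho_u$ is covariant under $u^*U_\rho u$. Applying Lemma 3.2 to it, with $x=1$, shows that $u\Omega$ lies in both domains. The equality is then Theorem 1.1.

Suppose that $\zeta$ is orthogonal to all these vectors, and fix $u\in\mathcal U_k$, with cone $\mathcal S$. By covariance, $u_t=D_k^{it}u\Delta_{W_k}^{-it}$ localizes $\rho$ in $\Lambda_{W_k}(t)\mathcal S$, so $u_t\in\mathcal U_k$ for small $t$. Since $u_t\Omega=D_k^{it}u\Omega$, the function $z\mapsto(\zeta,D_k^{iz}u\Omega)$ vanishes on a segment of the lower edge of the strip $-\frac12\le\operatorname{Im}z\le0$. It therefore vanishes identically, and $(\zeta,u\Omega)=0$.

We may replace $u$ by $uw$, with $w$ any unitary in $\mathcal A(\mathcal S)$. Hence $\zeta$ is orthogonal to the dense space $u\mathcal A(\mathcal S)\Omega$. $\square$

**Proof of Theorem 3.1.** Passing to an equivalent representation, we may assume that $1\in\mathcal U_2$. The region $W_1'\cap W_2'=-(W_1\cap W_2)$ contains a space-like cone, so $\phi$ is defined on $\mathcal B=\mathcal A(W_1)\vee\mathcal A(W_2)$. Let $\mathcal K$ be the Hilbert space obtained from $\mathcal B$ with the positive form
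$$([y],[x])=\omega(\phi(xy^*)).$$
By Lemma 3.2 there are bounded operators $K_1,K_2:\mathcal H\to\mathcal K$ with
$$K_iD_i^{1/2}x\Omega=[x],\qquad x\in\mathcal A(W_i).$$
Both formulas apply to $x\in\mathcal U_2$, so Lemma 3.3 gives $K_1=K_2V_2$.

Put $K=K_1V_1$ and $s=U_\rho(2\pi)$. By Lemma 1.2(b), $V_3V_2V_1=s$. For $u\in\mathcal U_1$ and $v\in\mathcal U_3$, set
$$\xi=D_0^{1/2}u\Omega,\qquad \eta=D_3^{1/2}v\Omega=D_0^{-1/2}v\Omega .$$
Since $u\in\mathcal A(W_1)$ and $v\in\mathcal A(W_2)$, Lemma 3.3 gives
$$[u]=K_1V_1\xi=K\xi,\qquad [v]=K_2V_3^{-1}\eta=K_1V_2^{-1}V_3^{-1}\eta=sK\eta .$$
The cones of $\rho_u$ and $\rho_v$ lie in $W_0$ and $W_0'$, so they are mutually space-like. By (3.2),
$$s\,(K\eta,K\xi)=\omega(\phi(uv^*))=\lambda_\rho\,(v\Omega,u\Omega)=\lambda_\rho\,(\eta,\xi).$$
The vectors $\xi$ span a dense subspace by Lemma 3.3, and so do the vectors $\eta$. Therefore
$$s\lambda_\rho\,1=K^*K\ge0 .$$
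Since $\lambda_\rho\neq0$, we conclude that $s=\operatorname{sign}(\lambda_\rho)$. $\square$
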